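\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{exmp}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\def\OO{\mathcal{O}} \def\PP{\mathbb{P}} \def\CC{\mathbb{C}}
\def\Tc{\mathcal{T}} \def\Fc{\mathcal{F}} \def\Bc{\mathcal{B}}
\def\Ac{\mathcal{A}} \def\Ec{\mathcal{E}} \def\Hc{\mathcal{H}}
\def\Kc{\mathcal{K}} \def\hh{\mathsf{h}}
\def\rk{\operatorname{rk}} \def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}} \def\End{\operatorname{End}}
\def\ch{\operatorname{ch}} \def\Res{\operatorname{Res}}

\begin{document}

\title{Interpolation in large rank and implicitization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a blow-up of the plane at $n$ points, in any position and possibly infinitely near, such as the base points of a parametrized surface. We compute the cohomology of a general bundle on $S$ that is balanced on lines, when its Chern character is a large multiple of a given one with discriminant at least $(n-1)/8$. As in Segre's conjecture, all unexpected sections are explained by a fixed curve. The bound $(n-1)/8$ is optimal. We then return to implicitization, and also answer a question of Bus\'e, Chardin and Jouanolou on the resultant of a $\mu$-basis.
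\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We work over $\CC$. Let $\sigma:S\to\PP^2$ be a composition of $n\geq 0$ blow-ups of points. We denote by $\ell$ the pull-back of a line, by $E_1,\ldots,E_n$ the total transforms of the exceptional curves, and by $K=-3\ell+\sum E_i$ the canonical class. Nothing is assumed about the position of the points.

Our motivation is the case where $S$ resolves the base points of a parametrization
\begin{equation}\label{lambda}
\lambda=(f_1:f_2:f_3:f_4):\PP^2\dashrightarrow\PP^3
\end{equation}
of a surface $\Hc$ with equation $H$. If the base points are locally defined by three equations, the syzygies of the $f_i$ give a complex whose determinant is $H^{\deg\lambda}$ times a product of linear forms \cite{BuJo,BCJ}. To get a single square matrix, as in \cite{SC,BCD}, one has to count curves with assigned base points, that is, sections of line bundles on $S$. For general points, Segre's conjecture predicts that this count differs from the Euler characteristic only because of fixed curves. For special points the prediction is false, and base points are often special. We will prove that the prediction holds for all configurations when line bundles are replaced by general bundles of large rank and large enough discriminant.

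A \emph{character} is a class $v$ in the Grothendieck group of $S$. It is determined by its rank, first Chern class and Euler characteristic. If $\rk v>0$, its slope and discriminant are
$$\nu(v)=\frac{c_1(v)}{\rk v},\qquad \Delta(v)=\frac{\nu(v)^2}{2}-\frac{\ch_2(v)}{\rk v}.$$
Both are additive in tensor products. As $K^2=9-n$, the Riemann--Roch formula reads
\begin{equation}\label{RR}
\chi(v)=\frac{\rk v}{2}\Big(\big(\nu(v)-\tfrac12K\big)^2-s(v)\Big),\qquad s(v):=2\Delta(v)-\frac{n-1}{4}.
\end{equation}

A vector bundle $V$ of rank at least $2$ will be called \emph{balanced} if its restriction to a general line is $\bigoplus\OO(a_i)$ with $|a_i-a_j|\leq 1$. Its character is then called balanced too. Every character of rank at least $2$ with $\Delta\geq n/8$ is balanced (Lemma \ref{pres}).

Being balanced is an open condition. For $n\geq1$ it implies $\Hom(V,V(K+\ell-E_1))=0$, which says that $V$ is prioritary for the ruling $\ell-E_1$. The stack of prioritary sheaves with a given character of rank at least $2$ is irreducible by \cite[Proposition 2]{Wal} (by \cite{HiLa} if $n=0$). We may therefore speak of the \emph{general} balanced bundle of a given balanced character. If $\omega$ is ample with $(K+\ell-E_1)\cdot\omega<0$, then $\omega$-semistable sheaves are prioritary, so this bundle is also the general $\omega$-semistable sheaf whenever one exists.

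Let $V$ be balanced of character $v$, and let $D\geq0$ be a divisor such that
\begin{equation}\label{cond}
\big(\nu(v)-\tfrac12K-D\big)\cdot\ell>0 .
\end{equation}
On a general line all summands of $V(-D)$ have degree at least $-2$. Hence $H^2(V(-D))=0$ by Serre duality, and $h^0(V)\geq h^0(V(-D))\geq\chi(V(-D))$. Thus $h^0(V)\geq e(v)$, where
$$e(v):=\max\Big(\{0\}\cup\big\{\chi(v(-D)) : D\geq 0 \text{ satisfies \eqref{cond}}\big\}\Big).$$
This obstruction to the vanishing of cohomology was pointed out by Coskun and Huizenga \cite{CH18}. Our main result is that in large rank there is no other.

\begin{thm}\label{TH}
Let $v$ be a balanced character with $\Delta(v)\geq (n-1)/8$. For all sufficiently large $r$, the general balanced bundle $V$ of character $rv$ satisfies
$$h^0(V)=r\,e(v),\qquad h^2(V)=r\,e\big(v^\vee(K)\big).$$
\end{thm}

Computing the cohomology of a general sheaf is known as the weak Brill--Noether problem; see the survey \cite{CHN}. It is solved in every rank on $\PP^2$ \cite{GH} and on Hirzebruch surfaces \cite{CH20}. On blow-ups at distinct points, \cite{CH18} gives a sufficient condition for vanishing, which requires a line bundle obtained by rounding $\nu(v)$ to be non-special. Del Pezzo surfaces of degree at least $4$ are also treated there, and general points are studied in \cite{Zhao}. Theorem \ref{TH} asks for large rank, but it makes no assumption on the points or on any line bundle, and its bound on $\Delta$ does not depend on the slope.

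The open cone $C:=\{x\in \operatorname{Pic}(S)_{\mathbb R} : x^2>0,\ x\cdot\ell>0\}$ will be used throughout. Its closure $\overline C$ contains the nef classes. By the Hodge index theorem, $x\cdot y\geq\sqrt{x^2y^2}$ for $x,y\in\overline C$, and $x\cdot y>0$ if moreover $x\in C$ and $y\neq0$.

\begin{cor}\label{nef}
In the situation of Theorem \ref{TH}, if $2\nu(v)-K$ is nef then $V$ has at most one non-zero cohomology group.
\end{cor}

\begin{proof}
Set $x_0:=\nu(v)-K/2$. If $D$ satisfies \eqref{cond} and $\chi(v(-D))>0$, then $x:=x_0-D$ lies in $C$ by \eqref{RR}, and $x_0\neq0$. Hence $0<x\cdot x_0\leq x_0^2$, which gives $x^2\leq x_0^2$. So $e(v)=\max(0,\chi(v))$. For $v^\vee(K)$ the class $x_0$ is replaced by $-x_0$, and no $D$ satisfies \eqref{cond}.
\end{proof}

\begin{exmp}
Suppose that $\Phi:=\sqrt n\,\ell-\sum E_i$ is nef. This holds when the points are the transverse intersection of two curves of the same degree, and for $n\geq9$ very general points it is Nagata's inequality. Then the conclusion of Corollary \ref{nef} holds for every slope $a\ell-b\sum E_i$ with $a,b\geq0$. Indeed, either $x_0$ is a non-negative combination of $\ell$ and $\Phi$, or $x_0\cdot\Phi<0$ and no class $x_0-D$ lies in $C$.
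\end{exmp}

The bound on the discriminant cannot be lowered.

\begin{prop}\label{opt}
Let $a\geq3$ be odd, and let $S$ be the blow-up of the $n=a^2$ points of a transverse intersection of two curves of degree $a$. For every rational $\delta$ with $0\leq\delta<(n-1)/8$, there is a balanced character $v$ with $\Delta(v)=\delta$ such that every balanced bundle $V$ of character $rv$, $r\geq1$, has $h^0(V)\geq 2r\,e(v)>0$.
\end{prop}

\begin{proof}
The class $\Phi=a\ell-\sum E_i$ moves in a base point free pencil, $\Phi^2=0$, and $K+\Phi=(a-3)\ell$. By Lemma \ref{pres} there is a balanced bundle $W$ on $\PP^2$ with slope $(a-3)/2$ and discriminant $\delta$. Let $v$ be the character of $\sigma^*W(\Phi)$, so that $\nu(v)-K/2=3\Phi/2$.

For $D\geq0$ the class $3\Phi/2-D$ has non-positive intersection with $\Phi$, so it is not in $C$. By \eqref{RR},
$$e(v)=\chi(v)=\chi(v(-\Phi))=-\tfrac12 s(v)\rk v>0 .$$
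Since $D=\Phi$ satisfies \eqref{cond}, we have $h^0(V(-\Phi))\geq r\,e(v)$. Restriction to a general line shows that $H^0(V(-2\Phi))=0$. The Koszul sequence $0\to V(-2\Phi)\to V(-\Phi)^2\to V\to0$ now gives the claim.
\end{proof}

Theorem \ref{TH} is proved in two steps. In Section \ref{sections} we show that the sections of $V$ are counted by the Euler characteristic of $V\otimes F$ for some complex $F$. In Section \ref{divisor} we replace $F$ by a line bundle $\OO_S(-D)$. Section \ref{implicit} deals with implicitization.

\section{Description of the global sections}\label{sections}

We work in the bounded derived category $D^b(S)$. Pull-backs, duals and tensor products are derived, and $\Hom^i(P,Q):=\Hom(P,Q[i])$. We first put balanced bundles in a family that depends linearly on its parameters. Infinitely near points are handled by universal extensions, an idea taken from \cite{HP}.

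\begin{lem}\label{pres}
Let $v$ be a character of rank $\rho\geq2$. Assume that $v$ is balanced, or that $\Delta(v)\geq n/8$. Then there is an exact triangle $P_1\to P_0\to V$ where $V$ is a balanced bundle of character $v$ and $P:=P_0\oplus P_1$ satisfies $\Hom^i(P,P)=0$ for all $i>0$.
\end{lem}

\begin{proof}
After twisting by a line bundle, we may assume that
$$c_1(v)=c_0\ell+\sum c_iE_i,\qquad -2\rho\leq c_0<-\rho,\qquad 0\leq c_i<\rho .$$
Then $\chi(v)\leq0$. Indeed, a balanced bundle of character $v$ has summands of degree $-2$ or $-1$ on a general line, so its $H^0$ and $H^2$ vanish. If instead $\Delta(v)\geq n/8$, then $(\nu(v)-K/2)^2\leq 1/4\leq s(v)$.

We construct the triangle by induction on $n$, with the extra requirement that $P$ has no cohomology sheaf in degree greater than $1$.

Suppose $n=0$. Let $j$ be the least positive integer with $\gamma:=\chi(v(j))\geq0$. Set $\alpha:=-\chi(v(j-1))\geq0$ and $\beta:=\rho+\alpha-\gamma$, and put
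$$P_1:=\OO(-j-2)^\alpha\oplus\OO(-j-1)^{\max(-\beta,0)},\qquad P_0:=\OO(-j-1)^{\max(\beta,0)}\oplus\OO(-j)^\gamma .$$
The class $[P_0]-[P_1]$ equals $v$, since both have the same rank and the same Euler characteristics after twisting by $j$ and $j-1$. As $P_1^\vee\otimes P_0$ is globally generated and $\rho\geq2$, a general map $P_1\to P_0$ is injective on all fibers. Let $V$ be its cokernel. The restriction of this map to a fixed line is again general. On the line, $\Ext^1(P_1,P_1)=0$, and $\Ext^1(P_0,V)$ is a quotient of $\Ext^1(P_0,P_0)=0$. So the Kodaira--Spencer map $\Hom(P_1,P_0)\to\Hom(P_1,V)\to\Ext^1(V,V)$ is onto there, and $V$ is balanced.

Now assume the triangle is given on $S$, and blow up a point $p$, with exceptional curve $E$. We identify objects with their pull-backs. Given $0\leq c<\rho$, we must add $cE$ to $c_1(V)$ without changing the rank or the Euler characteristic. The object $T:=\OO_E(E)[-1]$ is dual to $\OO_E$. It satisfies $\Hom(T,T)=\CC$ and $\Hom^i(T,T)=0$ for $i\neq0$. For $Q\in D^b(S)$ and all $i$,
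$$\Hom^i(Q,T)=0,\qquad \Hom^i(T,Q)=H^i\big(Q\otimes\CC(p)\big).$$
Choose $c$ independent vectors in $\Hom(T,V)=V\otimes\CC(p)$, and let $V'$ be the cone of $T^c\to V$. It is an extension of $\OO_E(E)^c$ by $V$, isomorphic to $\OO(E)^c\oplus\OO^{\rho-c}$ near $E$. So $V'$ is a balanced bundle with the required character.

For $j=0,1$, a basis of $\Hom^1(T,P_j)$ defines a triangle $P_j\to\widetilde P_j\to T^{m_j}$. Since $\Hom^i(T,P_j)=0$ for $i>1$, we get $\Hom^i(T,\widetilde P_j)=0$ for all $i>0$. It follows from these triangles that $\widetilde P_0\oplus\widetilde P_1\oplus T$ has no self-extension of positive degree, and no cohomology sheaf in degree greater than $1$.

As $\Hom^1(T,V)=0$, the map $P_0\to V$ extends to $\widetilde P_0$. Together with a basis of $\Hom(T,V')$, it gives a map $P'_0:=\widetilde P_0\oplus T^m\to V'$. Complete this map to a triangle $P_1'\to P_0'\to V'$. By construction $\Hom^1(T,P_1')=0$.

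The cones of $P_0\to P_0'$ and $V\to V'$ are $T^{m_0+m}$ and $T^c[1]$, and there is no non-zero map from the first to the second. The $3\times3$ lemma therefore gives a triangle $P_1\to P_1'\to T^N$ with $N=m_0+m+c$. Its connecting map $\Hom(T,T^N)\to\Hom^1(T,P_1)$ is onto, because $\Hom^1(T,P_1')=0$. Hence $P_1'\simeq\widetilde P_1\oplus T^{N-m_1}$, which completes the induction.
\end{proof}

Large rank enters only through the following theorem on the non-commutative rank of a space of matrices \cite{FR,DM,IQS}.

{\it Let $U_1,U_0$ be finite dimensional vector spaces and $\Bc\subseteq\Hom(U_1,U_0)$ a subspace. For all sufficiently large $r$, a general $r\times r$ matrix with entries in $\Bc$ defines a map $U_1^r\to U_0^r$ whose kernel has dimension
$$r\cdot\max_{M_1\subseteq U_1}\big(\dim M_1-\dim\Bc M_1\big).$$}

Here $\Bc M_1$ is the span of the images of the subspace $M_1$. We use this theorem in the spirit of Crawley-Boevey's formula for maps to a general representation of a quiver \cite{CB}; see also \cite{Fei}, and \cite{Hui} for interpolation in large rank on $\PP^2$.

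\begin{prop}\label{trunc}
Let $v$ be a balanced character. For all sufficiently large $r$, there are a balanced bundle $V$ of character $rv$ and a map $F\to\OO_S$ in $D^b(S)$ such that $H^1(V\otimes F)=0$ and $H^0(V\otimes F)\to H^0(V)$ is onto.
\end{prop}

\begin{proof}
Take $P_0,P_1$ and $P$ as in Lemma \ref{pres}. The maps $\varphi:P_1^r\to P_0^r$ whose cone is a balanced bundle form an open set. It is not empty, since it contains the direct sum of $r$ copies of the map of the lemma. We take $\varphi$ general and call its cone $V$.

Set $U_j:=H^1(S,P_j)$ and let $\Bc$ be the image of $\Hom(P_1,P_0)$ in $\Hom(U_1,U_0)$. Choose $M_1$ realizing the maximum above and set $M_0:=\Bc M_1$. The kernel of $H^1(\varphi)$ has dimension $r(\dim M_1-\dim M_0)$, and the kernel of its restriction $M_1^r\to M_0^r$ has at least this dimension. Therefore
\begin{equation}\label{shrunk}
\ker H^1(\varphi)\subseteq M_1^r\qquad\text{and}\qquad H^1(\varphi)(M_1^r)=M_0^r .
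\end{equation}
The space $\End(P_1)M_1$ contains $M_1$ and has the same image under $\Bc$, so it equals $M_1$. Thus, with $\Lambda:=\End(P)$, the $\Lambda$-submodule of $H^1(P)$ generated by $M_1$ is $M:=M_0\oplus M_1$.

Put $Q:=P^\vee[-1]$. Then $\Hom(Q,G)=H^1(P\otimes G)$ for every $G$. Moreover $H^1(P\otimes Q)=\Lambda$, and $H^i(P\otimes Q)=0$ for $i\geq2$. A presentation $\Lambda^b\to\Lambda^a\to M\to0$ is therefore induced by maps $Q^b\to Q^a\to\OO_S$ with zero composition. The second map factors through the cone $F_1$ of the first. We obtain $F_1\to\OO_S$ which identifies $H^1(P\otimes F_1)$ with $M$, and $H^2(P\otimes F_1)=0$.

Let $F:=F_1\oplus\big(P^\vee\otimes H^0(P)\big)$, the second summand mapping to $\OO_S$ by evaluation. Since $H^i(P\otimes P^\vee)=0$ for $i>0$, we get a commutative diagram with exact rows
$$\begin{array}{ccccccccccc}
H^0(P_0^r\otimes F)&\to&H^0(V\otimes F)&\to&M_1^r&\to&M_0^r&\to&H^1(V\otimes F)&\to&0\\
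\downarrow&&\downarrow&&\cap&&\cap\\
H^0(P_0^r)&\to&H^0(V)&\to&U_1^r&\to&U_0^r
\end{array}$$
whose left vertical map is onto. Both claims now follow from \eqref{shrunk}.
\end{proof}

\section{Reduction to a fixed curve}\label{divisor}

In this section $V$ is a fixed balanced bundle with $s:=s(V)\geq0$. For a coherent sheaf $G$ put $\theta(G):=\chi(V\otimes G)/\rk V$. If $\rk G>0$, put
$$x(G):=\nu(G)+\nu(V)-\tfrac12K,\qquad y(G):=\rk(G)\,x(G).$$
The functions $\theta$ and $y$ are additive, and \eqref{RR} gives
\begin{equation}\label{theta}
2\theta(G)=\rk(G)\big(x(G)^2-s-2\Delta(G)\big).
\end{equation}

We have $x(V^\vee)\cdot\ell=3/2$ and $x(V^\vee(K))\cdot\ell=-3/2$. Since $V$ is balanced, $x\cdot\ell>1/2$ on the non-zero torsion-free quotients of $V^\vee$, and $x\cdot\ell<-1/2$ on the non-zero subsheaves of $V^\vee(K)$. For an ample class $\omega_0$, the function $x\cdot\omega_0$ is bounded below on the former and above on the latter. So we can fix an ample class $\omega=\ell+\varepsilon\omega_0$, with $\varepsilon>0$ small and rational, such that $x\cdot\omega$ is positive on the former and negative on the latter.

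Let $\Tc$ be the class of sheaves all of whose non-zero torsion-free quotients have $x\cdot\omega>0$. Let $\Fc$ be the class of torsion-free sheaves all of whose non-zero subsheaves have $x\cdot\omega\leq0$. Harder--Narasimhan filtrations show that $(\Tc,\Fc)$ is a torsion pair. The choice of $\omega$ and Serre duality give
\begin{equation}\label{van}
H^2(V\otimes G)=0\ \text{ for } G\in\Tc,\qquad H^0(V\otimes G)=0\ \text{ for } G\in\Fc .
\end{equation}

We say that a map of sheaves $G\to\OO_S$ is \emph{admissible} if $G\in\Tc$ and its kernel is in $\Fc$. Then $G$ is torsion-free, and \eqref{van} shows that
\begin{equation}\label{bound}
\chi(V\otimes G)\leq h^0(V\otimes G)\leq h^0(V).
\end{equation}

\begin{lem}\label{sheaf}
If $V$ admits a map $F\to\OO_S$ as in Proposition \ref{trunc}, then $\chi(V\otimes G)=h^0(V)$ for some admissible map $G\to\OO_S$.
\end{lem}

\begin{proof}
If $\OO_S\in\Fc$, then $h^0(V)=0$ and we take $G=0$. So assume $\OO_S\in\Tc$. Let $\Ac$ be the category of complexes with cohomology sheaves only in degrees $-1$ and $0$, lying in $\Fc$ and $\Tc$ respectively. It is the heart of a bounded $t$-structure \cite{HRS}, and all truncations below refer to this $t$-structure. By \eqref{van}, $H^i(V\otimes Q)=0$ for $Q\in\Ac$ and $i\neq0,1$.

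It follows that $V\otimes\tau_{\geq1}F$ has cohomology only in positive degrees. So we may replace $F$ by $\tau_{\leq0}F$ without losing either property of Proposition \ref{trunc}. The map to $\OO_S$ then factors through $F^0:=\tau_{\geq0}F\in\Ac$. Moreover $H^1(V\otimes F^0)=0$, since $H^2(V\otimes\tau_{\leq-1}F)=0$.

Let $G$ be the image of $F^0\to\OO_S$ in $\Ac$. The functor $H^1(V\otimes-)$ is right exact on $\Ac$, so $H^1(V\otimes G)=0$. The map $H^0(V\otimes G)\to H^0(V)$ is onto, so $\chi(V\otimes G)\geq h^0(V)$. Finally, the sequence of cohomology sheaves of the triangle $G\to\OO_S\to\OO_S/G$ shows that $G$ is a sheaf and that $G\to\OO_S$ is admissible. We conclude by \eqref{bound}.
\end{proof}

It remains to pass from $G$ to a line bundle. This step is a quantitative form of a conjecture of Arcara and Miles \cite{AM} on the objects that destabilize a line bundle in the sense of Bridgeland. M\"akel\"a \cite{Mak} proved that instability is always detected by an effective divisor. We need the exact maximum of $\theta$, and we give a direct proof. The next lemma is Bogomolov's instability theorem \cite[Theorem 7.3.3]{HL}, whose proof we follow while keeping track of the torsion pair.

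\begin{lem}\label{bog}
Let $\Kc$ be either $\Fc$ or the class of torsion-free sheaves in $\Tc$. If $G\in\Kc$ is non-zero and $\Delta(G)<0$, there is a subsheaf $G_1\subset G$ such that $G_1$ and $G/G_1$ are non-zero members of $\Kc$ and $\nu(G_1)-\nu(G)\in C$.
\end{lem}

\begin{proof}
We use induction on the rank, the statement being empty in rank one. Consider the subsheaves $G_1$ such that $G_1$ and $G_2:=G/G_1$ are non-zero members of $\Kc$ and $\xi:=\nu(G_1)-\nu(G)$ satisfies $\xi\cdot\omega>0$. Let $\Xi$ be the set of these classes $\xi$. By Bogomolov's inequality \cite[Theorem 3.4.1]{HL}, $G$ is not slope semistable for $\omega$, and its maximal destabilizing subsheaf shows that $\Xi\neq\emptyset$. Torsion-free quotients of $G$ with slope bounded above form a bounded family \cite[Lemma 1.7.9]{HL}, so $\Xi$ is finite.

Suppose that $\Xi$ does not meet $C$, so that $\xi^2\leq0$ for all $\xi\in\Xi$. With $r_i=\rk G_i$ one has
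$$\rk(G)\Delta(G)=r_1\Delta(G_1)+r_2\Delta(G_2)-\frac{r_1\rk G}{2r_2}\,\xi^2 .$$
Hence $\Delta(G_1)<0$ or $\Delta(G_2)<0$. In the first case, let $G'\subset G_1$ be given by induction. In the second, let $G'\subset G$ be the preimage of the subsheaf of $G_2$ given by induction. As $\Kc$ is closed under extensions, $G'$ and $G/G'$ are non-zero members of $\Kc$.

In both cases $\xi':=\nu(G')-\nu(G)$ has the form $a\xi+\eta$ with $a>0$ and $\eta\in C$. This is clear in the first case. In the second, $\xi'$ is a positive multiple of
$$\nu(G)-\nu(G/G')=\big(\nu(G)-\nu(G_2)\big)+\big(\nu(G_2)-\nu(G/G')\big),$$
where the first term is a positive multiple of $\xi$ and the second lies in $C$. In particular $\xi'\in\Xi$.

Iterating in the finite set $\Xi$, we find $\xi\in\Xi$ with $\xi=a\xi+\eta$ and $\eta\in C$. Then $(1-a)^2\xi^2=\eta^2>0$, a contradiction.
\end{proof}

\begin{lem}\label{cone}
\begin{itemize}
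\item[\rm(i)] Let $G\in\Tc$ be non-zero and torsion-free. Assume that $\theta(G/G_1)\geq0$ for every subsheaf $G_1\in\Tc$, including $G_1=0$. Then $y(G)\in\overline C$ and $y(G)^2\geq s+2\theta(G)$.
\item[\rm(ii)] Let $N\in\Fc$ be non-zero. Assume that $\theta(N_1)\geq0$ for every subsheaf $N_1$ with $N/N_1\in\Fc$, including $N_1=N$. Then $-y(N)\in\overline C$.
\end{itemize}
\end{lem}

\begin{proof}
Both parts are proved by induction on the rank.

(i) If $\Delta(G)\geq0$, then \eqref{theta} gives $x(G)^2\geq s+2\theta(G)/\rk G$. As $s\geq0$, $\theta(G)\geq0$ and $x(G)\cdot\omega>0$, the claims follow.

Otherwise, choose $G_1$ as in Lemma \ref{bog}, of minimal rank. Then $\Delta(G_1)\geq0$, since if not the same lemma applied to $G_1$ would give a smaller choice. The quotient $G_2:=G/G_1$ satisfies the hypothesis of (i), so $x(G_2)\in\overline C$. As $x(G_1)-x(G_2)\in C$, we get $x(G_1)\in C$. By \eqref{theta}, $2\theta(G_1)\leq\rk(G_1)\,x(G_1)^2\leq y(G_1)^2$. Therefore $y(G)=y(G_1)+y(G_2)$ lies in $\overline C$ and
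$$y(G)^2\geq y(G_1)^2+y(G_2)^2\geq2\theta(G_1)+s+2\theta(G_2).$$

(ii) If $\Delta(N)\geq0$, then $x(N)^2\geq s\geq0$ by \eqref{theta}, and $x(N)\cdot\omega\leq0$. So $-x(N)\in\overline C$. Otherwise, take $N_1\subset N$ as in Lemma \ref{bog}. It satisfies the hypothesis of (ii), so
$$-x(N)=-x(N_1)+\big(\nu(N_1)-\nu(N)\big)\in\overline C.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH}]
The formula for $h^2$ follows from the formula for $h^0$ applied to $v^\vee(K)$. By semicontinuity and irreducibility, it suffices to show that the bundle $V$ of Proposition \ref{trunc} has $h^0(V)\leq r\,e(v)$. We may assume that $h^0(V)>0$.

Let $G\to\OO_S$ be given by Lemma \ref{sheaf}. Then $\theta(G)>0$, and by \eqref{bound} it is maximal among admissible maps. The map is not zero, since $\Tc\cap\Fc=0$. So there is an exact sequence
$$0\to N\to G\to\mathcal I_Y(-D)\to0$$
with $N\in\Fc$, $D\geq0$ and $Y$ finite. Set $z:=x(\OO_S(-D))$. Since $G\in\Tc$, we have $z\cdot\omega>0$.

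We claim that $\theta(\OO_S(-D))\geq\theta(G)$. This is clear if $N=0$, so let $N\neq0$. For a subsheaf $G_1\in\Tc$ of $G$, the map $G_1\to\OO_S$ is admissible, whence $\theta(G/G_1)\geq0$. For $N_1\subseteq N$ with $N/N_1\in\Fc$, the map $G/N_1\to\OO_S$ is admissible, whence $\theta(N_1)\geq0$. By Lemma \ref{cone}, $z=y(G)-y(N)$ is a sum of two classes in $\overline C$, and
$$s+2\theta(\OO_S(-D))=z^2\geq y(G)^2\geq s+2\theta(G).$$

The claim gives $z^2>s\geq0$. Hence $z\in C$, and $D$ satisfies \eqref{cond}. We conclude that $h^0(V)=\chi(V\otimes G)\leq\chi(V(-D))\leq r\,e(v)$.
\end{proof}

\section{Link with implicitization}\label{implicit}

Let $\lambda$ be as in \eqref{lambda}, generically finite and given by forms of degree $d$ in $X_1,X_2,X_3$ without common factor. We write $T_1,\ldots,T_4$ for the coordinates on $\PP^3$. Choose $S$ so that $\lambda$ lifts to a morphism $\pi:S\to\PP^3$, and let $\hh$ be the pull-back of a plane.

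We first illustrate Theorem \ref{TH} on a single character, the one attached to Ulrich bundles by Eisenbud and Schreyer \cite{ES}. For a very ample $\hh$ with $h^1(\hh)=0$, Casnati \cite{Cas} constructs such bundles in rank two.

\begin{cor}\label{det}
Whatever the base points are, for all large $r$ there is a square matrix of linear forms with determinant $H^{2r\deg\lambda}$ whose columns are syzygies $\sum u_iT_i$ of the $f_i$, the $u_i$ being sections of a bundle of rank $2r$ on $S$.
\end{cor}

\begin{proof}
Let $v$ have rank $2$, first Chern class $K+\hh$ and $\chi(v)=0$. By \eqref{RR}, $s(v)=\hh^2/4\geq1/4$, so $\Delta(v)\geq n/8$ and $v$ is balanced. By Corollary \ref{nef}, the general balanced bundle $V$ of character $rv$ has no cohomology. The bundle $V^\vee(K+\hh)$ is again general of character $rv$, so $V(-\hh)$ has no cohomology either.

By Beilinson's theorem, $R\pi_*V(\hh)$ therefore lies in the subcategory generated by $\OO(-1)$ and $\OO$. It is thus a direct sum of shifts of complexes $\OO(-1)^a\to\OO^b$. Since it is supported on $\Hc$, each of these matrices is square with non-zero determinant, so its cokernel is pure of dimension two. The higher direct images have finite support and hence vanish. We obtain
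$$0\to\OO(-1)^N\to\OO^N\to\pi_*V(\hh)\to0 .$$
The last sheaf has rank $2r\deg\lambda$ on $\Hc$, which gives the determinant.
\end{proof}

We turn to the question that closes \cite{BCJ}. Its solution does not use Theorem \ref{TH}. A \emph{$\mu$-basis} is a basis of the syzygies of the polynomials $f_i(X_1,X_2,1)$ \cite{CCL}. Homogenizing its elements with respect to $X_3$ gives forms $L_1,L_2,L_3$ that are linear in the $T_i$. The question is whether some $\mu$-basis has $\Res(L_1,L_2,L_3)\neq0$, the resultant being taken in $X_1,X_2,X_3$.

\begin{prop}\label{mu}
There is a $\mu$-basis with non-zero resultant if and only if the base scheme is locally defined by at most three equations.
\end{prop}

\begin{proof}
The kernel $\Ec$ of $(f_1,\ldots,f_4):\OO^4\to\OO(d)$ is a bundle of rank $3$ on $\PP^2$. The rank of $\Ec\to\OO^4$ at a point is $4$ minus the number of local generators of the base ideal. If four generators are needed at some point, all syzygies vanish there and every resultant is zero.

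Conversely, assume that three generators always suffice. Take $d_1>0$ such that $\Ec(d_1)$ is globally generated, and let $L_1$ be a general section. It vanishes nowhere, since $\rk\Ec>2$, and its image in $\OO(d_1)^4$ is non-zero at the finitely many base points. So the linear form $L_1(x)$ is non-zero for every $x\in\PP^2$.

The bundle $\Ec':=\Ec/\OO(-d_1)$ is trivial on the affine plane $X_3\neq0$. Take a basis there, and multiply each of its two elements by the least power $X_3^{d_j}$, $j=2,3$, for which it extends to a section of $\Ec'(d_j)$. These sections do not vanish identically on the line $X_3=0$. Line bundles on $\PP^2$ have no $H^1$, so they lift to sections $L_j$ of $\Ec(d_j)$. No $L_j$ is divisible by $X_3$, so $L_1,L_2,L_3$ is the homogenization of a $\mu$-basis.

Consider the common zeros of the $L_j$ in $\PP^2\times\PP^3$. Away from the line and the base points, the fiber over $x\in\PP^2$ is a point. Over a general point of the line it has dimension at most one, since $L_1(x)$ and $L_2(x)$ are independent there. Over the finitely many remaining points it has dimension at most two. This set thus has dimension at most two and does not dominate $\PP^3$. Hence the resultant is not zero.
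\end{proof}

\begin{rem}
If $\Ec$ does not split, these $L_j$ are dependent along $X_3=0$. Over a general point $x$ of that line they then cut out a line through $\lambda(x)$. Suppose also that $\Hc$ is not ruled and that the image of $X_3=0$ is not a plane curve. These lines then sweep out a surface that is neither $\Hc$ nor a plane, and its equation divides the resultant. Such a factor has to be added to the product formula of \cite[Proposition 10]{BCJ} (numbering of the arXiv version).
\end{rem}

Our method says nothing about small multiples of $v$, because the usual rank of a space of matrices can be smaller than its non-commutative rank. In particular we leave the following question open: can one take $r=1$ in Corollary \ref{det} for every configuration of base points?

\begin{thebibliography}{99}

\bibitem{AM} D.~Arcara and E.~Miles. Bridgeland stability of line bundles on surfaces. arXiv:1401.6149.

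\bibitem{BCJ} L.~Bus\'e, M.~Chardin and J.-P.~Jouanolou. Torsion of the symmetric algebra and implicitization. {\em Proc. Amer. Math. Soc.}, 137:1855--1865, 2009.

\bibitem{BCD} L.~Bus\'e, D.~Cox and C.~D'Andrea. Implicitization of surfaces in $\PP^3$ in the presence of base points. {\em J. Algebra Appl.}, 2:189--214, 2003.

\bibitem{BuJo} L.~Bus\'e and J.-P.~Jouanolou. On the closed image of a rational map and the implicitization problem. {\em J. Algebra}, 265:312--357, 2003.

\bibitem{Cas} G.~Casnati. Special Ulrich bundles on non-special surfaces with $p_g=q=0$. {\em Internat. J. Math.}, 28, 2017.

\bibitem{CCL} F.~Chen, D.~Cox and Y.~Liu. The $\mu$-basis and implicitization of a rational parametric surface. {\em J. Symbolic Comput.}, 39:689--706, 2005.

\bibitem{CH18} I.~Coskun and J.~Huizenga. Weak Brill--Noether for rational surfaces. arXiv:1611.02674.

\bibitem{CH20} I.~Coskun and J.~Huizenga. Brill--Noether theorems and globally generated vector bundles on Hirzebruch surfaces. arXiv:1705.08460.

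\bibitem{CHN} I.~Coskun, J.~Huizenga and H.~Nuer. The Brill--Noether theory of the moduli spaces of sheaves on surfaces. arXiv:2306.11033.

\bibitem{CB} W.~Crawley-Boevey. On homomorphisms from a fixed representation to a general representation of a quiver. {\em Trans. Amer. Math. Soc.}, 348:1909--1919, 1996.

\bibitem{DM} H.~Derksen and V.~Makam. Polynomial degree bounds for matrix semi-invariants. {\em Adv. Math.}, 310:44--63, 2017.

\bibitem{ES} D.~Eisenbud and F.-O.~Schreyer, with an appendix by J.~Weyman. Resultants and Chow forms via exterior syzygies. {\em J. Amer. Math. Soc.}, 16:537--579, 2003.

\bibitem{Fei} J.~Fei. Tropical $F$-polynomials and general presentations. {\em J. London Math. Soc.}, 107, 2023.

\bibitem{FR} M.~Fortin and C.~Reutenauer. Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank. {\em S\'em. Lothar. Combin.}, 52, 2004.

\bibitem{GH} L.~G\"ottsche and A.~Hirschowitz. Weak Brill--Noether for vector bundles on the projective plane. In {\em Algebraic geometry (Catania, 1993/Barcelona, 1994)}, pages 63--74. Dekker, 1998.

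\bibitem{HRS} D.~Happel, I.~Reiten and S.~Smal{\o}. Tilting in abelian categories and quasitilted algebras. {\em Mem. Amer. Math. Soc.}, 120, 1996.

\bibitem{HP} L.~Hille and M.~Perling. Tilting bundles on rational surfaces and quasi-hereditary algebras. {\em Ann. Inst. Fourier}, 64:625--644, 2014.

\bibitem{HiLa} A.~Hirschowitz and Y.~Laszlo. Fibr\'es g\'en\'eriques sur le plan projectif. {\em Math. Ann.}, 297:85--102, 1993.

\bibitem{Hui} J.~Huizenga. Effective divisors on the Hilbert scheme of points in the plane and interpolation for stable bundles. arXiv:1210.6576.

\bibitem{HL} D.~Huybrechts and M.~Lehn. {\em The geometry of moduli spaces of sheaves}. Second edition, Cambridge University Press, 2010.

\bibitem{IQS} G.~Ivanyos, Y.~Qiao and K.~V.~Subrahmanyam. Constructive non-commutative rank computation is in deterministic polynomial time. {\em Comput. Complexity}, 27:561--593, 2018.

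\bibitem{Mak} A.~M\"akel\"a. Negative effective divisors and Bridgeland stability of line bundles on surfaces. arXiv:2608.26080.

\bibitem{SC} T.~Sederberg and F.~Chen. Implicitization using moving curves and surfaces. In {\em Proceedings of SIGGRAPH 1995}, pages 301--308.

\bibitem{Wal} C.~Walter. Irreducibility of moduli spaces of semi-stable sheaves on birationally ruled surfaces. In {\em Algebraic geometry (Catania, 1993/Barcelona, 1994)}, pages 201--211. Dekker, 1998.

\bibitem{Zhao} J.~Zhao. Moduli spaces of sheaves on general blow-ups of $\PP^2$. arXiv:2208.03619.

\end{thebibliography}

\end{document}
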